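\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\se}[1]{\medskip\par\noindent\emph{#1.---}}
\newcommand{\thm}[1]{\smallskip\par\noindent\textbf{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pn}{\hat P_{\rm neq}}
\newcommand{\Dr}{\widehat{\Delta\rho}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\kk}{{\boldsymbol k}}
\newcommand{\mm}{{\boldsymbol m}}
\newcommand{\xx}{{\boldsymbol x}}
\newcommand{\yy}{{\boldsymbol y}}

\begin{document}
\title{Duration of macroscopic nonequilibrium in isolated quantum systems:\\
sharp bounds for free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, how long free fermions on a
$d$-dimensional periodic lattice of side $L$ can be out of macroscopic
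equilibrium. Let the density be measured in $n^d$ boxes, and put
$\tau_*=L\log n$ for $d=1$ and $\tau_*=Ln^{d-1}$ for $d\ge2$. For
nearest-neighbor hopping and the worst initial state, the times in $[0,\tau]$
at which nonequilibrium has probability above $\delta$ have total length of
order $\min\{\tau,\tau_*/\delta\}$. For fixed $n$ this holds up to
$\tau=\exp[c(\log L)^{3/2}]$, and on polynomial windows $n$ may be a small
power of $L$. We also prove a weaker bound on all longer windows. For fixed
$n$, we extend the sharp result to every translation-invariant finite-range
hopping whose hopping vectors span $\mathbb R^d$.
\end{abstract}
\maketitle

\se{1. Introduction}
A theory of equilibration in the spirit of von Neumann \cite{vN} shows that an
isolated quantum system looks macroscopically like an equilibrium system at
most times. For free fermion chains, such statements have been proved for every
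initial state \cite{Tasaki,Roos}, but without control of the observation time
they require.

Hara and Koike \cite{HK} supplied this control. They consider nearest-neighbor
free fermions on a torus of side $L$, with the density measured in $n^d$ boxes.
Let $W(\tau)$ be the probability of a nonequilibrium outcome, integrated over
$[0,\tau]$ and maximized over initial states. The estimate behind their main
theorem is, for $\tau>2L$,
\begin{equation}
\frac{W(\tau)}{\tau}\le C\,n^{3d}
\Bigl[\frac{\log(\tau/L)}{\tau/L}+\frac{(\log L)^{2d}}{L}\Bigr].
\label{HK}
\end{equation}
For fixed $n$, the fraction of nonequilibrium time therefore vanishes when $L$
and $\tau/L$ diverge. The bound still allows the total nonequilibrium time to
grow with the window, and to grow linearly once $\tau$ exceeds $L^2$. It also
leaves open how the timescale depends on the resolution $n$.

In this Letter we prove that \emph{the total nonequilibrium time stays of order
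$L$} on windows longer than any power of $L$. We also find its exact order as a
function of $n$ and of the probability threshold. In that range, the right-hand
side of \eqref{HK} is replaced by $C\tau_*/\tau$, with a matching lower bound.

\se{1.1. Comparison with other works}
Benoist \emph{et al.}\ \cite{Benoist} recently obtained the optimal variance
bound for energy eigenstates, which removes $(\log L)^{2d}$ from \eqref{HK} in
the limit $\tau\to\infty$. They do not treat finite times. Li and Lemm
\cite{LiLemm} prove lower bounds on equilibration times and construct a
long-range chain that equilibrates in time $o(L)$. To our knowledge,
\eqref{HK} is the best previous finite-time upper bound for the present model.

The proofs in \cite{HK,Benoist} apply Chebyshev's inequality to the density.
That approach gives a term in $W(\tau)$ linear in $\tau$, because the density
fluctuates even in equilibrium. Our main new tool, Lemma~6, instead bounds a sum
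of nonequilibrium projections directly in terms of one-body operators. The
classical methods that we combine with it are credited where they are used.

\se{2. The setting and the main results}
We work in the setting of \cite{HK}, with $\hbar=1$.

\se{2.1. The model}
Let $L$ be odd, $\Lambda=(\mathbb Z/L\mathbb Z)^d$ and $V=L^d$. Fix
$0<\bar\rho<1$ and consider $N=\lfloor\bar\rho V\rfloor$ spinless fermions with
\[
\hat H=\sum_{\|\xx-\yy\|=1}\hat c^\dagger_\xx\hat c_\yy .
\]
The one-particle Hamiltonian $h$ has eigenvalues $E(\kk)=\sum_\mu2\cos k^\mu$,
$\kk\in(2\pi/L)\Lambda$. We write $\hat X(t)=e^{i\hat Ht}\hat Xe^{-i\hat Ht}$,
and $A(t)=e^{iht}Ae^{-iht}$ for one-particle operators.

Let $l\le L/2$ be odd, $v=l^d$ and $n=\lceil L/l\rceil\ge3$. The lattice is
covered by the $n^d$ cubes of side $l$ with centers
$\bb\in\{jl;\ j\in\mathbb Z,\ -n/2<j\le n/2\}^d$. Let $\Dr_\bb$ be the particle
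number in the cube at $\bb$ divided by $v$, minus $N/V$.

\se{2.2. Nonequilibrium time}
Fix a tolerance $0<\varepsilon\le(1-\bar\rho)/20$ and put
$\theta=\varepsilon\bar\rho$. (Our upper bounds then hold for larger
$\varepsilon$ as well.) The $\Dr_\bb$ commute, and $\Pn$ denotes their joint
spectral projection for the event $\max_\bb|\Dr_\bb|>\theta$. For normalized
$N$-particle states $\Psi$, define
\[
\mathcal T^{[0,\tau]}_{\delta,\Psi}
=\{t\in[0,\tau];\ \langle\Psi|\Pn(t)|\Psi\rangle>\delta\},\qquad
W(\tau)=\max_\Psi\int_0^\tau\langle\Psi|\Pn(t)|\Psi\rangle\,dt .
\]
The relevant timescale is
\[
\tau_*=L\log n\quad(d=1),\qquad \tau_*=Ln^{d-1}\quad(d\ge2).
\]
Unless stated otherwise, $c,c_0,c_1,C$ are positive constants depending only on
$d,\bar\rho,\varepsilon$. The values of $c$ and $C$ may change from line to line.

\se{2.3. Main results}
For a sufficiently small $c_0$, we assume
\begin{equation}
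(\log\max\{\tau,L\})^2\,\log n\le c_0(\log L)^3 .
\label{range}
\end{equation}
This implies $3\le n\le L^{c_0}$, so $L$ is large when $c_0$ is small.

\thm{Theorem 1.} Under \eqref{range}, for every $0<\delta\le1/2$,
\[
c\min\{\tau,\tau_*/\delta\}\le
\sup_\Psi\bigl|\mathcal T^{[0,\tau]}_{\delta,\Psi}\bigr|
\le C\min\{\tau,\tau_*/\delta\}.
\]

The upper bound follows by Markov's inequality from the next statement.

\thm{Theorem 1$'$.} Under \eqref{range},
$\ c\min\{\tau,\tau_*\}\le W(\tau)\le C\tau_*$.

\smallskip
For longer windows we have a weaker result. Here $\varphi$ is Euler's totient.

\thm{Theorem 2.} Fix $n$, and let the constants depend on it. For large $L$ and
all $\tau\ge L^3$,
\[
e^{-CL}\le\frac{W(\tau)}\tau\le
\exp\Bigl[-c\min\Bigl\{\frac{\log\tau}{\log\log\tau},\,\varphi(L)\Bigr\}\Bigr].
\]

The sharp bounds are not special to nearest-neighbor hopping.

\thm{Theorem 3.} Replace $E(\kk)$ by any real trigonometric polynomial
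$\sum_\xx h_\xx e^{i\kk\cdot\xx}$ such that $\{\xx;\,h_\xx\ne0\}$ spans
$\mathbb R^d$. Fix $n$, and let the constants depend on $n$ and $E$. For large
$L$ and $\tau\le\exp[(\log L)^{4/3}]$, the conclusions of Theorems 1 and 1$'$
hold with $\tau_*=L$.

\se{Remarks}
(a) Within \eqref{range}, the worst-case fraction of nonequilibrium time tends
to zero \emph{if and only if} $\delta\tau/\tau_*\to\infty$.

(b) $W$ is subadditive. For fixed $n$ and large $L$, Theorem 1$'$ therefore
gives $W(\tau)/\tau\le CL/\tau+\exp[-c(\log L)^{3/2}]$ for \emph{all} $\tau$.
This improves both terms of \eqref{HK}.

(c) The lower bound in Theorem 1 is proved for all $\tau$, provided
$n\le L^{c_0}$. Thus an exponentially small threshold $\delta$, of the kind used
in \cite{Tasaki}, requires an exponentially long window.

(d) The factor $\log n$ for $d=1$ is the logarithm of the planar Kakeya problem
\cite{Cordoba}. Our slow states are built from a Besicovitch set in phase space.
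Such sets were used earlier to disprove an endpoint Strichartz estimate for
fermions \cite{Bez}.

\se{3. The key estimate at discrete times}
The upper bounds in Theorems 1 and 1$'$ rest on the following proposition.

\thm{Proposition 4.} Assume \eqref{range}, and let $t_1,\dots,t_J\in[0,\tau]$ be
pairwise at least $l$ apart. Then
\[
\Bigl\|\sum_{j=1}^J\Pn(t_j)\Bigr\|\le C\tau_*/l .
\]

The lower bounds rest on the next lemma, which is proved in Appendix A.

\thm{Lemma 5} (A slow state). Let $n\le L^{c_0}$ and $0<T\le c_1\tau_*$. There
are a Slater determinant $\Phi$ and a set $I\subset[0,T]$ with $|I|\ge\theta T$
such that, for $t\in I$,
\[
\max_\bb\langle\Phi|\Dr_\bb(t)|\Phi\rangle\ge2\theta,\qquad
\langle\Phi|\Pn(t)|\Phi\rangle\ge3/4 .
\]

\se{Proof of Theorems 1 and 1$'$, given Proposition 4 and Lemma 5}
We have
\[
\int_0^\tau\Pn(t)\,dt=\int_0^l\sum_{j\ge0;\,u+jl\le\tau}\Pn(u+jl)\,du ,
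\]
so Proposition 4 gives $W(\tau)\le C\tau_*$, and hence both upper bounds.

Apply Lemma 5 with $T=\min\{\tau,c_1\tau_*\}$. The state $\Phi$ gives the lower
bound on $W$, and that of Theorem 1 for $\delta>1/8$. For $\delta\le1/8$, let
$M=\lfloor\min\{\tau/T,1/(8\delta)\}\rfloor\ge1$ and
\[
\Psi=\sum_{j=0}^{M-1}\pm\,e^{i\hat HjT}\Phi ,
\]
with independent uniform signs. The mean of $\|\Psi\|^2$ is $M$, so
$\|\Psi\|^2\le4M$ with probability at least $3/4$. Let $t\in I+jT$. Flipping
the $j$th sign and using the parallelogram law shows that
$\|\Pn(t)\Psi\|^2\ge3/4$ with probability at least $1/2$.

Both events occur with probability at least $1/4$. In that case the normalized
state has nonequilibrium probability at least $3/(16M)>\delta$ at time $t$.
Integrating over $t$, we find signs for which the nonequilibrium time is at
least $M|I|/4\ge c\min\{\tau,\tau_*/\delta\}$. \qed

\se{4. Proof of Proposition 4}
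We may assume $\tau\ge L$. Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and
Hilbert--Schmidt norms. For a one-particle operator $A$, put
$\dG(A)=\sum A_{\xx\yy}\hat c_\xx^\dagger\hat c_\yy$, and let $\Gamma(A)$ be
$A^{\otimes N}$ restricted to antisymmetric states. Then $\Gamma$ is
multiplicative, $\Gamma(e^A)=e^{\dG(A)}$, and
\begin{equation}
\|\dG(A)\|\le\|A\|_1,\qquad
\|\Gamma(1+A)-1\|\le2\|A\|_1\ \text{ if }\|A\|_1\le\tfrac12 .
\label{gamma}
\end{equation}
The first bound follows from the singular value decomposition. The second
follows from the first and $\|\log(1+A)\|_1\le-\log(1-\|A\|_1)$. If $B_\bb$ is
the rank-$v$ projection onto the cube at $\bb$, then $\Dr_\bb=\dG(B_\bb/v-1/V)$.

\se{4.1. Reduction to one-body operators}
Consider the inequality
\begin{equation}
\Bigl\|\sum_{i=1}^r\pm\,\Dr_{\bb_i}(t_{j_i})\Bigr\|\le\frac{r\theta}2 .
\label{few}
\end{equation}
It says that no state has large \emph{expected} deviations at all $r$ times.
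The next lemma converts this into a bound on \emph{probabilities}. It holds for
any one-particle Hamiltonian.

\thm{Lemma 6.} Let $r\ge2$. Suppose that \eqref{few} holds for all distinct
$j_1,\dots,j_r\le J$, all boxes and all signs, and that
\begin{equation}
v\ge10^4\,\theta^{-2}n^dr^2\log^4(2n^dJ).
\label{size}
\end{equation}
Then $\|\sum_{j=1}^J\Pn(t_j)\|\le8r$.

\smallskip\noindent\emph{Proof.}
We use conjugation by exponentials, as in the Combes--Thomas method \cite{CT}.
We may assume $J>r$. Put $q=2n^d$, $\ell=\log(qJ)$ and $\lambda=8\ell^2/\theta$.
For the $q$ labels $a=(\bb,\pm)$, define
\[
G_{ja}=e^{\lambda(\pm\Dr_\bb(t_j)-\theta)},\qquad G_j=\sum_aG_{ja},\qquad
R_j=(1+G_j)^{-1},\qquad F_j=G_jR_j=1-R_j .
\]
For fixed $j$ these operators commute, and $G_j\ge1$ on the range of
$\Pn(t_j)$. Hence $0\le F_j\le1$ and $\Pn(t_j)\le2F_j$.

\emph{Step 1: products of exponentials.}
Each $G_{ja}$ is a scalar multiple of $\Gamma(e^Y)$, where
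$Y=\pm\lambda B_\bb(t_j)/v$. A product of $p$ such $Y$'s has trace norm at most
$v(\lambda/v)^p$. Let $u=e^{Y_1}\cdots e^{Y_{r'}}$ with $r'\le r$, and let $g$ be
either $u^{-1}e^Yue^{-Y}$ or $ue^{-(Y_1+\dots+Y_{r'})}$. In the power series for
$g$ the linear terms cancel. With $x=3r\lambda/v\le1$, condition \eqref{size}
gives
\[
\|g-1\|_1\le v(e^x-1-x)\le9r^2\lambda^2/v\le1/(4q).
\]
By \eqref{gamma}, every product $U$ of at most $r$ of the $G_{ja}$ thus satisfies
\begin{equation}
U^{-1}G_{ja}U=(1+Z_a)G_{ja},\qquad\|Z_a\|\le1/(2q).
\label{conj}
\end{equation}
If $U$ has exactly $r$ factors, with distinct time indices, the second choice of
$g$ together with \eqref{few} gives
\begin{equation}
\|U\|\le2e^{-\lambda r\theta/2}.
\label{U}
\end{equation}
By \eqref{conj}, $1+U^{-1}G_jU=(1+\sum_aZ_aG_{ja}R_j)(1+G_j)$. Since
$\|G_{ja}R_j\|\le1$, we obtain
\begin{equation}
\|U^{-1}R_jU\|\le2,\qquad\|U^{-1}F_jU\|\le3 .
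\label{res}
\end{equation}

\emph{Step 2: a high power.}
Let $k=\lceil r\log J\rceil\le2r\ell$, and expand $(\sum_jF_j)^k$ into words
$F_{j_1}\cdots F_{j_k}$. At most $J^rr^k\le(er)^k$ words contain fewer than $r$
distinct indices, and each has norm at most 1.

In any other word, choose $r$ positions with distinct indices, and write
$F_j=\sum_aG_{ja}R_j$ at those positions. Move the $r$ factors $G_{ja}$ to the far
left, preserving their order. Each of the $k$ remaining factors is then
conjugated by the product of those $G_{ja}$ that stood to its right. By
\eqref{U} and \eqref{res}, the word has norm at most
$2q^r3^ke^{-\lambda r\theta/2}$. All these words together contribute at most
\[
2q^r(3J)^ke^{-4r\ell^2}\le2e^{r\ell+2r\ell^2-4r\ell^2}\le1 .
\]
Since $\sum_jF_j$ is Hermitian, $\|\sum_jF_j\|^k\le(er)^k+1\le(4r)^k$. \qed

\se{4.2. An exponential sum}
To prove \eqref{few}, we cut out the momenta at which the group velocity is
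stationary. Fix a small $\eta>0$ and a smooth periodic function $0\le\chi\le1$
with $\chi(k)=0$ for $|\cos k|\le\eta$ and $\chi(k)=1$ for $|\cos k|\ge2\eta$.
Summing over the $L$ one-dimensional momenta, put
\[
K(s,\phi)=\frac1L\sum_k\chi(k)^2e^{is\sin(k+\phi)},\qquad
\Xi=\frac{(\log L)^3}{(\log4\tau)^2},\qquad\sigma=e^{-2^{-19}\Xi}.
\]
By \eqref{range}, $(\log n)/(4c_0)\le\Xi\le\log L$. So $n^2\sigma$ is as small as
we wish if $c_0$ is small. The following lemma is proved in Appendix B.

\thm{Lemma 7.} For $|\phi|\le\eta/2$ and $|s|\le4\tau$, we have
$|K(s,\phi)|\le C_\chi[(1+|s|)^{-2}+\sigma]$.

\se{4.3. Near orthogonality of boxes at different times}
We now apply the Hal\'asz--Montgomery method for large values \cite{Montgomery}.

\thm{Lemma 8.} In the setting of Proposition 4, there is an integer
$2\le r\le C\tau_*/l$ such that \eqref{few} holds for all distinct indices, all
boxes and all signs.

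\smallskip\noindent\emph{Proof.}
Rename the chosen times $t_1,\dots,t_r$, and put $B_i=B_{\bb_i}(t_i)$ and
$A_i=B_i/v-1/V$. Let $X$ be multiplication by $\prod_\mu\chi(k^\mu)$ in momentum
space. Then $\tr(1-X)\le C_d\eta V$ for $L\ge1/\eta$. Any function $f$ of momentum
satisfies $\tr(B_if)=(v/V)\tr f$. Using
$\|B_i(1-X)\|_1\le\|B_i\|_2\|B_i(1-X)\|_2$, we get
\[
\|A_i(1-X)\|_1\le\sqrt{C_d\eta}+C_d\eta\le\theta/4
\]
for a suitable $\eta$, which we now fix. By \eqref{gamma} and
$\|\cdot\|_1\le\sqrt V\|\cdot\|_2$, it remains to show
\begin{equation}
\sum_{i,j}V\,|\tr(X^2A_iA_j)|\le(r\theta/4)^2 .
\label{gram}
\end{equation}

As in \cite{HK}, the Fourier coefficients of an interval are
$w(m)=\sin(\pi lm/L)/[l\sin(\pi m/L)]$ for $|m|<L/2$, with $w(0)=1$. They satisfy
\begin{equation}
|w(m)|\le\min\{1,n/(2|m|)\},\qquad\sum_mw(m)^2=L/l\le n .
\label{w}
\end{equation}
The operators $X$ and $B_i$ are tensor products over the coordinates. With
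$t=t_i-t_j$, evaluating the trace in momentum space gives
\[
V\tr(X^2A_iA_j)=\prod_{\mu=1}^d\Bigl[\sum_mw(m)^2e^{2\pi im(b_i^\mu-b_j^\mu)/L}
K\Bigl(4t\sin\frac{\pi m}L,\frac{\pi m}L\Bigr)\Bigr]-K(0,0)^d .
\]
For $0<|m|\le\sqrt L$ we use Lemma 7 and $4|\sin(\pi m/L)|\ge8|m|/L$. For larger
$|m|$ we use $|K|\le1$. By \eqref{w}, the terms $m\ne0$ in each bracket
contribute at most $C[g(t)+n^2\sigma]$, where
\[
g(t)=\min\{n,\,L/|t|,\,L^2/t^2\}.
\]
The term $m=0$ equals $K(0,0)\le1$. Hence
\[
V|\tr(X^2A_iA_j)|\le C\,[g(t)+g(t)^d+n^2\sigma].
\]
The times are at least $l$ apart, and $g(pl)\le\min\{n/p,n^2/p^2\}$ for $p\ge1$.
Therefore $\sum_jg(t_i-t_j)\le Cn\log n$, and $\sum_jg(t_i-t_j)^d\le Cn^d$ if
$d\ge2$. Since $n\le2L/l$, the left side of \eqref{gram} is at most
$C(r\tau_*/l+r^2n^2\sigma)$. This proves \eqref{gram} if $r$ is a large constant
times $\tau_*/l$ and $c_0$ is small. \qed

\smallskip
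We have $r\le Cn^{d+1}$, $v\ge(L/n)^d$, $n\le L^{c_0}$ and
$\log J\le C(\log L)^{3/2}$. So \eqref{size} holds for small $c_0$, and Lemmas 6
and 8 prove Proposition 4. \qed

\se{5. Proof of Theorem 2}
Beyond \eqref{range} we cannot exclude revivals, but we can show that they are
rare. The arithmetic input is the following lemma, proved in Appendix C.

\thm{Lemma 9.} Let $L$ be odd, and let $D\le\varphi(L)$ be an integer larger than
an absolute constant. There is an $L$th root of unity $\zeta$ such that
$|P(\zeta)|\ge\Delta:=D^{-30D}$ for every nonzero polynomial $P$ of degree less
than $D$ with coefficients in $\{0,\pm1\}$.

\se{5.1. Reduction to sums of roots of unity}
Let
\[
\hat F(\mm)=\frac1V\sum_\xx e^{2\pi i\mm\cdot\xx/L}\hat c_\xx^\dagger\hat c_\xx
=\frac1V\sum_\kk\hat a^\dagger_{\kk+2\pi\mm/L}\hat a_\kk ,
\]
where $\hat a_\kk$ annihilates a plane wave. With $w(\mm)=\prod_\mu w(m^\mu)$, we
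have $\Dr_\bb=\sum_{\mm\ne0}w(\mm)e^{-2\pi i\mm\cdot\bb/L}\hat F(\mm)$. By
\eqref{w},
\begin{equation}
\sum_{\|\mm\|_\infty>R}w(\mm)^2\le dn^{d+1}/R .
\label{tail}
\end{equation}
By \eqref{gamma} and Parseval's identity, the square root of \eqref{tail} bounds
the norm of the corresponding part of $\Dr_\bb$. Fix an integer $R$ that makes
this norm at most $\theta/2$. All $\hat F(\mm)$ are diagonal in the occupation
basis, so for every integer $p\ge1$,
\[
\Pn\le C^p\sum_{0<\|\mm\|_\infty\le R}\bigl(\hat F(\mm)\hat F(\mm)^\dagger\bigr)^p .
\]

We use the time average $[\,\cdot\,]_\tau$ of \cite{HK}, whose weight is
$\tau\sin^2(t/\tau)/(\pi t^2)$. This weight exceeds $1/(5\tau)$ on $[0,\tau]$, and
$[e^{iEt}]_\tau=(1-\tau|E|/2)_+\ge0$. Expand the time-evolved $p$th power in
momentum space, average, and bound each operator monomial by 1. The averaged
phases are nonnegative, so they can be summed again. Keeping one coordinate with
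$m^\mu\ne0$, we obtain
\begin{equation}
\frac{W(\tau)}\tau\le C^p\sup_{|z|\ge8/L}\bigl[|\mathcal K(tz)|^{2p}\bigr]_\tau,
\qquad\mathcal K(z)=\frac1L\sum_{\omega^L=1}e^{i\re(z\omega)} .
\label{moment}
\end{equation}
The values that occur are $z=2(e^{2\pi im^\mu/L}-1)$.

Let $S=\sum_{i=1}^p(\omega_i-\omega_i')$, with independent uniform $L$th roots of
unity. Then $|\mathcal K(y)|^{2p}=\mathbb E\,e^{i\re(yS)}$. The identity
$\mathcal K(y)\mathcal K(y')=L^{-1}\sum_\omega\mathcal K(y+\omega y')$ gives
\[
|\mathcal K(tz)\mathcal K(t'z)|^{2p}\le4^p\Bigl(L^{-2p}
+\frac1L\sum_{\omega\ne1}|\mathcal K(tz+\omega t'z)|^{2p}\Bigr).
\]
After averaging over $t$ and $t'$, only outcomes with
$|\re(zS)|,|\re(\omega zS)|\le2/\tau$ contribute to the last sum. Since $L$ is odd,
$|\im\omega|\ge2/L$. These outcomes therefore satisfy $|zS|\le4L/\tau$, and so
$|S|\le\tau^{-1/3}/2$. Thus
\begin{equation}
\bigl[|\mathcal K(tz)|^{2p}\bigr]_\tau^2\le
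4^p\bigl(L^{-2p}+\mathbb P(|S|\le\tau^{-1/3}/2)\bigr).
\label{ball}
\end{equation}

\se{5.2. The upper bound}
Let $D=\lfloor\min\{\varphi(L),c\log\tau/\log\log\tau\}\rfloor$, with $c$ so small
that $\tau^{-1/3}\le\Delta/2$. Take $\zeta$ from Lemma 9. Let $\nu$ be the
probability measure on $\mathbb C$ with
\[
\int e^{i\re(yS)}d\nu(y)=(1-2|\re S|/\Delta)_+(1-2|\im S|/\Delta)_+ .
\]
Then $\mathbb P(|S|\le\Delta/4)\le4\int|\mathcal K|^{2p}d\nu$. Moreover,
$\mathcal K(y)$ is the average over $\omega$ of $D^{-1}\sum_{0\le j<D}e^{ix_j}$,
where $x_j=\re(y\omega\zeta^j)$.

We apply the standard Riesz product argument \cite{Rudin}. By Lemma 9,
$e^{i\sum_j\epsilon_jx_j}$ has $\nu$-integral zero for every nonzero
$\epsilon\in\{0,\pm1\}^D$. Hence, for real $\lambda$ and $\phi$,
\[
\int e^{\lambda\sum_j\cos(x_j+\phi)}d\nu\le
\int\prod_j[\cosh\lambda+\sinh\lambda\cos(x_j+\phi)]\,d\nu
=\cosh^D\lambda\le e^{D\lambda^2/2}.
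\]
This Gaussian bound gives $\int|\sum_je^{ix_j}|^{2p}d\nu\le(CpD)^p$. By Jensen's
inequality, $\int|\mathcal K|^{2p}d\nu\le(Cp/D)^p$. Since $D\le L$,
\eqref{moment} and \eqref{ball} yield $W(\tau)/\tau\le(Cp/D)^{p/2}$. Taking
$p=\lfloor cD\rfloor$ with small $c$ proves the upper bound.

\se{5.3. The lower bound}
Divide the unit circle into $C$ arcs of length at most $\theta/(4d)$. Classify
$t\in[0,\tau]$ by the arcs containing the $L$ numbers $e^{-2it\cos k}$. One class
has measure at least $C^{-L}\tau$. Taking differences within it, we find that
$\|e^{-iht}-1\|\le\theta/4$ on a subset of $[0,\tau]$ of measure at least
$C^{-L}\tau/2$.

By Lemma 5, some Slater determinant has $\langle\Dr_\bb\rangle\ge2\theta$ for some
$\bb$. On the above subset $\|B_\bb(t)-B_\bb\|_1\le\theta v/2$, so
$\langle\Dr_\bb(t)\rangle\ge3\theta/2$. The variance bound in Appendix A then gives
$\langle\Pn(t)\rangle\ge1/2$. \qed

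\se{6. Conclusion}
Within the range \eqref{range}, we have found the order of the worst-case
nonequilibrium time of free fermions as a function of the system size, the
window, the resolution and the probability threshold.

Some restriction on the window is necessary, since Theorem 2 shows that
$W(\tau)\le C\tau_*$ fails beyond $\tau=e^{CL}$. For fixed $n$, it is natural to
conjecture that the bound persists up to $\tau=e^{cL}$. We have not proved this.
Our method would need cancellation in $K(s,\phi)$ far beyond the range of
Vinogradov's estimate, and in the intermediate range Theorem 2 gives only
$W(\tau)/\tau\le\tau^{-c/\log\log\tau}$. Resolutions finer than $n=L^{c_0}$ also
remain open.

\section*{END MATTER}

\se{A. Proof of Lemma 5}
We construct a one-particle operator $0\le\Pi\le1$ and a measurable choice of
boxes $\bb(t)$ such that
\begin{equation}
\tr\Pi\le V/2,\qquad\tr[\Pi B_{\bb(t)}(t)]\ge3v/4\quad(0\le t\le c_1\tau_*).
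\label{Pi}
\end{equation}

\emph{Why \eqref{Pi} suffices.}
Put $\rho_0=N/V$ and $\gamma=\rho_0+\rho_0(1-\rho_0)(\Pi-V^{-1}\tr\Pi)$. Then
$0\le\gamma\le1$ and $\tr\gamma=N$, so $\gamma$ is a convex combination of
rank-$N$ projections. Also,
\[
v^{-1}\tr[\gamma B_{\bb(t)}(t)]-\rho_0\ge\rho_0(1-\rho_0)/4\ge3\theta .
\]
Hence, for some Slater determinant $\Phi$, the mean of
$\langle\Dr_{\bb(t)}(t)\rangle$ over $[0,T]$ is at least $3\theta$. This quantity
never exceeds 1, so it is at least $2\theta$ on a set $I$ with $|I|\ge\theta T$.
In a Slater determinant with one-particle projection $Q$, the density in a box
with projection $B$ has variance $v^{-2}\tr[QB(1-Q)B]\le1/v$. Chebyshev's
inequality gives $\langle\Pn(t)\rangle\ge3/4$ on $I$.

\emph{The case $d\ge2$, or $d=1$ with $n$ bounded.}
Counting boundary bonds gives $\|[h,B_{\boldsymbol0}]\|_1\le4dl^{d-1}$. So
$B_{\boldsymbol0}(t)$ changes by at most $v/4$ in trace norm during a time
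$t_0=l/(16d)$. Let $M=\lfloor V/(2v)\rfloor\ge1$, and let $\Pi$ project onto the
span of the ranges of $B_{\boldsymbol0}(jt_0)$, $0\le j<M$. Then \eqref{Pi} holds
with $\bb(t)=\boldsymbol0$ up to time $Mt_0\ge cLn^{d-1}$.

\emph{The case $d=1$ with $n$ large.}
Let $g(y)$ be the $\ell^2$-normalized multiple of $(\sqrt L-|y|)_+$. The wave
packets $\psi_{x,k}(y)=e^{iky}g(y-x)$ satisfy
$L^{-1}\sum_{x,k}|\psi_{x,k}\rangle\langle\psi_{x,k}|=1$. Let $Z$ be multiplication
by $e^{2\pi iy/L}$ and let $\hat k$ be the momentum. Then
\[
Z(t)=Ze^{2\pi itu(\hat k)/L},\qquad
u(k)=-\frac{2L}\pi\sin\frac\pi L\,\sin\Bigl(k+\frac\pi L\Bigr).
\]
Here $|u|\le2$ and $|u(k)-u(k')|\le2|e^{ik}-e^{ik'}|$. The vectors
$(Z-e^{2\pi ix/L})\psi_{x,k}$ and $(e^{i\hat k}-e^{ik})\psi_{x,k}$ have norm at
most $CL^{-1/2}$. Therefore
\[
\bigl\|\bigl(Z-e^{2\pi i[x+tu(k)]/L}\bigr)e^{-iht}\psi_{x,k}\bigr\|
\le C(1+t/L)L^{-1/2}.
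\]
For $0\le t\le L\log n$, the weight of the evolved packet at distance at least
$l/20$ from $x+tu(k)$ is thus at most $Cn^2(\log n)^2/L\le1/10$. Distances are
taken modulo $L$.

Next we use a standard digit construction of Besicovitch sets
\cite{Sawyer,Keich}. Let $p=\lfloor\frac12\log_2n\rfloor$ and $u_i=-2+4i/p$. Write
$s\ge0$ as $s_0+\sum_{i\ge1}s_i2^{-i}$, with $s_0$ an integer and binary digits
$s_i$, and put $a(s)=\sum_{i\ge1}s_i2^{-i}u_i$. Given $|u|\le2$, choose
$0\le j\le p$ with $|u-u_j|\le4/p$. The values $s_0,\dots,s_j$ determine $a(s)-su$
up to an error of at most
\[
\sum_{i>j}2^{-i}\,\frac{4(i-j+1)}p=\frac{12\cdot2^{-j}}p .
\]

For an integer $M\ge1$, let $\Omega$ be the set of $(x,k)$ such that $x+tu(k)$ lies
within $l$ of $La(t/L)$ for some $t\in[0,ML)$. For each $k$, the admissible $x$
lie in $M2^j$ arcs of length $24\cdot2^{-j}L/p+2l$. Their number is at most
\[
M(24L/p+3l2^p)\le CML/\log n .
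\]
Take $M=\lfloor c\log n\rfloor$ with $c\le1$ so small that this is at most $L/2$.
Put
\[
\Pi=L^{-1}\sum_{(x,k)\in\Omega}|\psi_{x,k}\rangle\langle\psi_{x,k}| .
\]
Then $0\le\Pi\le1$ and $\tr\Pi\le L/2$.

For $t\in[0,ML)$, let $b(t)$ be the first box center within $l/2$ of $La(t/L)$.
For each $k$, at least $0.9l-1$ values of $x$ place $x+tu(k)$ within $0.45l$ of
$b(t)$. These pairs belong to $\Omega$, and their evolved packets have weight at
least $0.9$ in the box. Hence $\tr[\Pi B_{b(t)}(t)]\ge0.9(0.9l-1)\ge3l/4$. \qed

\se{B. Proof of Lemma 7}
We quote two estimates for $\Sigma=|\sum_{x\in I\cap\mathbb Z}e^{2\pi if(x)}|$,
where $f$ is real and smooth on an interval $I\subset[L,2L]$.

(i) \emph{Van der Corput} \cite[Theorems 5.9, 5.11, 5.13]{Titchmarsh}. Let
$j\ge2$ and $q=2^{j-1}$. If $0<\lambda\le|f^{(j)}|\le A\lambda$ on $I$, then
\[
\Sigma\le C_j\bigl(A^{2/q}L\lambda^{1/(2q-2)}+L^{1-2/q}\lambda^{-1/(2q-2)}\bigr).
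\]

(ii) \emph{Vinogradov} \cite[Theorem 8.25]{IK}, in the form given in
\cite{MRSTT}. Let $F\ge L^4$, $\alpha\ge1$ and
$\log\alpha\,(\log F)^2<10^{-3}(\log L)^3$. Suppose that
$\alpha^{-j^3}F\le x^j|f^{(j)}(x)|/j!\le\alpha^{j^3}F$ on $I$ for
$1\le j\le10\lceil\log F/\log L\rceil+1$. Then, with an absolute constant $C$,
\[
\Sigma\le C\alpha L\exp[-2^{-18}(\log L)^3/(\log F)^2].
\]

If $|s|\le\sqrt L$, the Riemann sum $K(s,\phi)$ differs from its integral by at
most $CL^{-1/2}\le C\sigma$. On the support of $\chi$ we have
$|\cos(k+\phi)|\ge\eta/2$. Two integrations by parts bound the integral by
$C(1+|s|)^{-2}$.

If $|s|>\sqrt L$, put $f(x)=(s/2\pi)\sin(2\pi x/L+\phi)$ on $(L,2L]$. Discard the
at most $C\sigma L$ integers at which the sine or cosine of $2\pi x/L+\phi$ has
modulus below $\sigma$. On each of the at most five remaining intervals,
\[
\sigma\le\frac{2\pi}{|s|}\Bigl(\frac L{2\pi}\Bigr)^j|f^{(j)}(x)|\le1\qquad(j\ge1).
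\]
By partial summation, it suffices to show $\Sigma\le C\sigma L$ on their
subintervals.

For $|s|\le L^4$, choose $2\le j\le5$ with $L^{-3/2}\le|s|L^{-j}\le L^{-1/2}$. Then
(i), with $A=1/\sigma$, gives $\Sigma\le C\sigma^{-1}L^{1-1/60}\le C\sigma L$,
because $\Xi\le\log L$.

For $|s|>L^4$, apply (ii) with $F=|s|$ and $\alpha=13/\sigma$. The derivative
condition holds because $\sigma F/j!\le x^j|f^{(j)}|/j!\le13^jF$. The condition on
$\alpha$ holds because $\Xi\ge10^4$ for small $c_0$. We get
$\Sigma\le C\alpha L\sigma^2\le C\sigma L$. \qed

\se{C. Proof of Lemma 9}
Lower bounds of Lehmer type were used to study additive properties of
multiplicative subgroups of $\mathbb F_p$ by Konyagin \cite{Konyagin} and Shkredov
\cite{Shkredov}. Approximation by roots of polynomials with coefficients
$0,\pm1$ is used in \cite{BV}. We combine these two ideas.

Suppose the lemma is false. Then each $L$th root of unity $\omega$ has a
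polynomial $P_\omega$ of the stated form with $|P_\omega(\omega)|<\Delta$. The
roots of $P_\omega$ are algebraic integers of modulus less than 2.

\emph{Two Liouville inequalities.}
For an algebraic integer $\beta$ of degree $g$, let
$\mathsf M(\beta)=\prod\max\{1,|\beta'|\}$, the product being over its conjugates.
Let $R\in\mathbb Z[x]$ with $R(\beta)\ne0$, and let $\|R\|$ be the sum of the
moduli of its coefficients. Taking the field norm gives
$|R(\beta)|\ge\|R\|^{-g}\mathsf M(\beta)^{-\deg R}$.

If $\beta$ is a root of $P_\omega$ of multiplicity $s$, then $g\le D/s$, and
Landau's inequality gives $\mathsf M(\beta)^s\le\sqrt D$. Consequently, for any
$\omega'$,
\begin{equation}
|P_\omega^{(s)}(\beta)|/s!\ge D^{-3D},\qquad\text{and}\qquad
P_{\omega'}(\beta^2)=0\ \text{ or }\ |P_{\omega'}(\beta^2)|\ge D^{-2D/s}.
\label{liou}
\end{equation}

\emph{Choice of a starting point.}
Let $\mathcal Z$ be the set of roots of unity of degree less than $D$. Their orders
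are at most $2D^2$, so $|\mathcal Z|\le4D^4$. We choose an $L$th root of unity
$\omega_0$ such that $\omega_j=\omega_0^{2^j}$ has distance at least $D^{-9}$ from
$\mathcal Z$ for $0\le j\le D^2$.

If $L\le D^7$, any primitive root will do. Indeed, all $\omega_j$ are then
primitive and so lie outside $\mathcal Z$, at distance at least $4/(2D^2L)$. If
$L>D^7$, take $\omega_0$ uniformly at random. Each $\omega_j$ is uniform, and the
probability of failure is at most $(D^2+1)\,4D^4(D^{-7}+D^{-9})<1$.

Write $P_j=P_{\omega_j}$. Let $r_j$ be the larger of $\Delta$ and the distance from
$\omega_j$ to the roots of $P_j$. Then $\Delta\le r_j<1$, so the minimum of
$2^jr_j$ over $j\ge0$ occurs at some $j\le\log_2(1/\Delta)\le D^2$. Restart the
sequence there. Now $r_0\le2^jr_j$ for all $j\ge0$, and $\omega_0$ has distance at
least $D^{-9}$ from $\mathcal Z$.

\emph{Following a root under squaring.}
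Let $\beta$ be a root of $P_0$ nearest to $\omega_0$. Put $\beta_j=\beta^{2^j}$ and
$e_j=|\beta_j-\omega_j|$. We show by induction that $P_j(\beta_j)=0$ as long as
$2^j\le2D^3$. For these $j$ we have $1+6^j\le D^8$.

Assume the claim up to $j$, and let $s$ be the multiplicity of $\beta_j$ in $P_j$.
Since $|\beta_i|<2$ for $i\le j$, we have $e_j\le3^jr_0\le6^jr_j$. If
$r_j=\Delta$, then $e_j\le D^8\Delta$. Otherwise, every root $\alpha$ of $P_j$
satisfies $|\beta_j-\alpha|\le D^8|\omega_j-\alpha|$. Factoring $P_j$ and using
\eqref{liou}, we then find
\[
\Delta>|P_j(\omega_j)|\ge e_j^s\,D^{-8D}\,|P_j^{(s)}(\beta_j)|/s!\ge e_j^s\,D^{-11D}.
\]
In both cases $e_j\le D^{-19D/s}$. It follows that
\[
|P_{j+1}(\beta_j^2)|\le|P_{j+1}(\omega_j^2)|+4D^2e_j<D^{-2D/s}.
\]
By \eqref{liou}, $P_{j+1}(\beta_{j+1})=0$, which completes the induction.

Take $j$ with $D^3<2^j\le2D^3$. All conjugates of $\beta^{2^j}$ have modulus less
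than 2, so $\mathsf M(\beta)\le2^{1/D^2}$. Blanksby and Montgomery \cite{BM} proved
that a nonzero algebraic integer of degree $g$ which is not a root of unity has
$\mathsf M\ge1+1/(52g\log6g)$. Since $\beta\ne0$ and $D$ is large, we conclude that
$\beta\in\mathcal Z$. This contradicts $e_0\le D^{-19}$. \qed

\se{D. Proof of Theorem 3}
The first construction in Appendix A uses only
$\|[h,B_{\boldsymbol0}]\|_1\le Cl^{d-1}$, so the lower bounds carry over. For the
upper bounds, Lemma 6 shows that it suffices to prove \eqref{few} with bounded
$r$. Computing as in Section 4.3, without a cutoff, we have
\[
\Bigl\|\sum_i\pm A_i\Bigr\|_1^2\le\sum_{i,j}\sum_{\mm\ne0}w(\mm)^2|K_\mm(t_i-t_j)|,
\qquad K_\mm(t)=\frac1V\sum_\kk e^{ip(\kk)},
\]
where $p(\kk)=t[E(\kk)-E(\kk+2\pi\mm/L)]$. We claim that, for each fixed
$\mm\ne0$, $K_\mm(t)\to0$ as $L\to\infty$ and $|t|/L\to\infty$ with
$|t|\le\exp[(\log L)^{4/3}]$. Given the claim and \eqref{tail}, the inner sum is
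at most $\theta^2/8$ for $|t_i-t_j|\ge CL$, and it is always at most $n^d$. The
total is then at most $Cr+r^2\theta^2/8$, which gives \eqref{few} for a large
constant $r$.

To prove the claim, note that $(L/t)p$ converges coefficientwise to
$-2\pi\mm\cdot\nabla E$. By the spanning assumption this limit is nonconstant; say
it depends on $k^1$. One of its nonconstant Fourier coefficients in $k^1$ is then
a nonzero trigonometric polynomial in the other variables. That coefficient is
bounded away from zero outside an arbitrarily small fraction of their values. So
it suffices to treat a one-variable trigonometric polynomial $p$ of bounded
degree $R$, whose largest nonconstant coefficient has modulus $s\to\infty$, with
$s\le\exp[(\log L)^{4/3}]$.

Each derivative $p^{(j)}$ is bounded by $C^js$ and has a coefficient of modulus at
least $s$. Factoring it as a polynomial in $e^{ik}$ shows that
$\{|p^{(j)}|<ys\}$ has measure at most $Cy^{1/(2R)}$. This set consists of
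boundedly many arcs. Fix a small $\xi>0$, and discard these sets with $y=\xi^j$
for $1\le j\le10\lceil\log s/\log L\rceil+1$. This removes a fraction at most
$C\xi^{1/(2R)}+o(1)$ of the momenta. It leaves $O((\log L)^{1/3})$ intervals, and
only $O(1)$ intervals if $s\le L^4$.

The remaining contribution to the normalized sum tends to zero in each of three
ranges. For $s\le\sqrt L$, comparison with the integral and one integration by
parts bound it by $C_\xi(s^{-1}+L^{-1/2})$. For $\sqrt L<s\le L^4$, estimate (i)
bounds it by $C_\xi L^{-1/60}$. For $s>L^4$, estimate (ii) with $F=s$ and
$\alpha=C/\xi$ bounds it by $C_\xi(\log L)^{1/3}\exp[-c(\log L)^{1/3}]$. Letting
$\xi\to0$ proves the claim. \qed

\end{document}
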